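\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\cB}{{\cal B}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\whp}{{\bf whp}}

\begin{document}
\title{Covering a random subset of the cube by subcubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A {\em box} in $V=\{0,1,\ldots,k-1\}^n$ is a product of $n$ non-empty sets. The {\em box cover number} $\theta(F)$ of $F\subseteq V$ is the least number of boxes whose union is $F$. If $F$ is read as an $n$-partite $n$-uniform hypergraph, then the boxes in $F$ are its complete $n$-partite subhypergraphs. So $\theta$ is a partite analogue of the clique cover number, whose order of magnitude for random graphs was found by Frieze and Reed \cite{FR} (see also \cite{GPW}). We study $\theta(F_{n,p})$, where $F_{n,p}$ contains each point of $V$ independently with probability $p$, and $k,p$ are constant.

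The case $k=2$, $p=1/2$ has been studied since the 1960s. Here boxes are subcubes, and $\theta$ is the number of terms in a shortest disjunctive normal form of a random Boolean function. Write its expectation as
$$\ell(n)=\frac{c(n)\,2^n}{\log_2n\,\log_2\log_2n}.$$
Nigmatullin \cite{Ni} showed that $\theta=(1+o(1))\ell(n)$ \whp\ (with probability tending to 1 as $n\to\infty$). Kuznetsov \cite{Ku} proved that $c(n)\geq1-o(1)$, and Korshunov \cite{Ko} that $c(n)=O(1)$. The best upper bound we know of is that of Pippenger \cite{Pi}, a function which oscillates between $1.388\ldots$ and $1.541\ldots$. These results do not give the asymptotic value of $\ell(n)$ along any sequence of $n$.

We show that Kuznetsov's constant is best possible. Define $\phi(n)\in[1,2)$ and the integer $\nu(n)$ by
$$\log_2n\,\log_2\log_2n=\phi(n)2^{\nu(n)}.$$

\begin{theorem}\label{th1}
(a) $c(n)\to1$ as $n\to\infty$ subject to $1.28\leq\phi(n)\leq1.44$. In particular, $\liminf c(n)=1$.

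(b) $1-o(1)\leq c(n)\leq1.089$ for all large $n$.

(c) There is a function $\Phi$ on $(1,2)$, with at most countably many discontinuities, such that $c(n)\to\Phi(\phi)$ whenever $n\to\infty$ and $\phi(n)$ tends to a continuity point $\phi$ of $\Phi$.
\end{theorem}

The set of $n$ in (a) contains all integers in $[x,x^{1.1}]$ for arbitrarily large $x$, and so has upper density 1. The quantity $\phi(n)$ enters only because the size of a subcube is a power of two. For every larger alphabet we obtain the complete answer. Let $H(p)=-p\ln p-(1-p)\ln(1-p)$.

\begin{theorem}\label{th2}
If $k\geq3$ and $0<p<1$, then \whp
$$\theta(F_{n,p})=(1+o(1))\frac{H(p)\,k^n}{\ln n\,\log_2\log_2n}.$$
\end{theorem}

{\bf Remark 1:} we do not determine $\Phi$ outside the range in (a). We expect that it is not identically 1, but have not proved this.

{\bf Remark 2:} the covers in Theorem \ref{th1}(a),(b) and Theorem \ref{th2} come from a randomised algorithm which inspects only $|V|^{1+o(1)}$ boxes.

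\section{Proof of Theorems \ref{th1} and \ref{th2}}
The notation $a_n\approx b_n$ means $a_n=(1+o(1))b_n$. Put
$$F=F_{n,p},\qquad N=k^n,\qquad \La=\La(n)=\ln n\,\log_2\log_2n.$$

For the lower bound we adapt the counting argument of \cite{Ku,Pi}. Let $d_0=\lceil\log_2(\La\ln\La)\rceil$, so that $d_0\ln n\approx\La$. Call a box {\em small} if at most $d_0$ of its factors have more than one element. The number of small boxes is at most
\begin{equation}\label{small}
Q=N(2^kn)^{d_0}=Ne^{(1+o(1))\La}.
\end{equation}
Let $\theta^*(F)$ be the least number of small boxes with union $F$. Suppose that a point lies in a box contained in $F$ which is not small. Then it lies in a box contained in $F$ with $d_0$ factors of size two and all others of size one. This has probability at most $(kn)^{d_0}p^{\La\ln\La}=o(1/\La)$. Covering such points singly gives
\begin{equation}\label{star}
\Ex(\theta^*(F)-\theta(F))=o(N/\La).
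\end{equation}
Fix $0<\eps<1$ and put $L=(1-\eps)H(p)N/\La$. The number of sets with $\theta^*\leq L$ is at most $(eQ/L)^L=e^{(1-\eps+o(1))H(p)N}$. Each set of size $(p+o(1))N$ has probability $e^{-(1+o(1))H(p)N}$, and $F$ has such a size \whp. Together with (\ref{star}) this shows that \whp
\begin{equation}\label{lower}
\theta(F)\geq(1-o(1))H(p)N/\La.
\end{equation}

For the upper bound we choose boxes in rounds, as in R\"odl's nibble \cite{Ro} and in \cite{FR,Pi}. We first describe the process informally. Let the time $t$ be the average number of chosen boxes containing a point. Fix a parameter $q\geq1$ and put
$$\la=q\ln\frac q{q-p},\qquad y(t)=e^{-t/q},\qquad u(t)=p-q(1-y(t)).$$
Thus $u(0)=p$, $u'=-y$ and $u(\la)=0$. We intend $u(t)$ to be the density of the points of $F$ still uncovered at time $t$. Give a point the weight
\begin{equation}\label{weights}
w=\begin{cases}
y(t)/u(t)&\mbox{if it is in $F$ and uncovered (probability $u(t)$),}\\
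1/q&\mbox{if it is in $F$ and covered (probability $p-u(t)$),}\\
0&\mbox{if it is not in $F$.}
\end{cases}
\end{equation}
Then $\Ex w=1$, and
$$\gamma(t):=\Ex(w\ln w)=y\ln\frac{qy}u-\ln q=\sum_{j\geq1}\frac{(1-p/q)^j}{j}\,e^{(j-1)t/q}-\ln q.$$
So $\gamma$ is convex and strictly increasing on $[0,\la)$, and $\gamma(0)=\ln(1/p)>0$. With $g(v)=(v+q-p)\ln(v+q-p)-v\ln v$ we have
\begin{equation}\label{C}
C(t):=\int_0^t\gamma=g(p)-g(u(t))-t\ln q.
\end{equation}
In particular, $C(\la)=H(p)$ when $q=1$.

We choose a box with probability proportional to the product of the weights of its points. A point lies in $e^{(1+o(1))\La}$ boxes of the sizes $K$ that we use. If $K\gamma(t)<\La$, this turns out to be enough for most points to be hit at a rate close to their weight. (This is a version of the soft covering principle of information theory, which goes back to Wyner \cite{Wy}.) If we could always take $K\approx\La/\gamma(t)$, we would use about $C(\la)N/\La$ boxes, which matches (\ref{lower}) when $q=1$.

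Rounding $\La/\gamma(t)$ down to a power of two would lose a constant factor. To avoid this we give different points different clocks, arranged so that each box contains points from many stages of the process. Only the {\em average} of $\gamma$ over these stages then matters. The idea is borrowed from spatial coupling in coding theory \cite{KRU}; see \cite{Wa} for its use in random hypergraphs. The result is the following lemma.

Call $K=K(n)$ {\em admissible} if $K=\Theta(\La)$ and $K=2^a3^b$, where $a,b$ are non-negative integers, $b$ is bounded, and $b=0$ if $k=2$. Throughout, $n$ may be restricted to any infinite set.

\begin{lemma}\label{lem1}
Fix $k\geq2$, $0<p<1$ and $q\geq1$. Let $I_1\subseteq[0,\la]$ be an interval of positive length and let $I_2=[0,\la]\setminus I_1$. Suppose that $K_1,K_2$ are admissible and
\begin{equation}\label{budget}
\frac{K_i}{|I_i|}\int_{I_i}\gamma\leq(1+o(1))\La,\qquad i=1,2.
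\end{equation}
Then
$$\Ex\,\theta(F)\leq\left(\frac{|I_1|}{K_1}+\frac{|I_2|}{K_2}\right)N+o(N/\La).$$
If $|I_2|=0$, everything with index 2 is to be omitted.
\end{lemma}

The lemma is proved in Section 3. Here we deduce the theorems from it. Taking $q=1$ and $I_1=[0,\la]$, we see that for admissible $K$,
\begin{equation}\label{one}
K\leq(1+o(1))\frac{\la\La}{H(p)}\quad\mbox{implies}\quad\Ex\,\theta(F)\leq(\la+o(1))\frac NK,
\end{equation}
where $\la=-\ln(1-p)$.

\medskip\noindent{\bf Theorem \ref{th2}.} Let $k\geq3$ and $\eps>0$. Since $\log_23$ is irrational, there is an admissible $K$ between $(1-\eps)\la\La/H(p)$ and $\la\La/H(p)$. As $\eps$ is arbitrary, (\ref{one}) gives $\Ex\,\theta(F)\leq(1+o(1))H(p)N/\La$. A non-negative variable which has mean at most $1+o(1)$, and is at least $1-o(1)$ \whp, tends to 1 in probability. So the theorem follows from (\ref{lower}).

\medskip\noindent{\bf Theorem \ref{th1}(a),(b).} Let $k=2$ and $p=1/2$, so that $c(n)=\ell(n)\La/(N\ln2)$. The lower bounds follow from (\ref{lower}). Put
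$$A=\frac{C(\la)}\la,\qquad f(s)=\frac{C(s\la)}{s\la}=\int_0^1\gamma(s\la v)\,dv,\qquad f(0)=\ln2.$$
The function $f$ is convex on $[0,1]$. Suppose that $K$ is a power of two and that, for some $s\in[0,1]$,
\begin{equation}\label{cond}
\frac\La K\to a:=\frac A{2-s}\qquad\mbox{and}\qquad f(s)\leq\frac A{2-s}.
\end{equation}
We claim that then
\begin{equation}\label{claim}
c(n)\leq\frac{C(\la)}{\ln2}+o(1).
\end{equation}
Let $0<s<1$ and slide an interval of length $s\la$ across $[0,\la]$. The mean of $\gamma$ on it starts at $f(s)\leq a$ and ends at a value at least $A\geq a$. Let $I_1$ be a position where the mean is $a$. The mean on $I_2$ is then $(A-sa)/(1-s)=2a$. Lemma \ref{lem1} with $K_1=K$ and $K_2=K/2$ gives
$$\ell(n)\leq(2-s+o(1))\la N/K\approx C(\la)N/\La,$$
which is (\ref{claim}). If $s=0$ or $s=1$, use $I_1=[0,\la]$ with $K_1=K/2$ or $K_1=K$ respectively.

To verify the inequality in (\ref{cond}), note that the convex curve $A/(2-s)$ lies above any polygon formed from its tangents. Since $f$ is convex, it suffices to compare $f$ with the polygon at the vertices. The values below come from (\ref{C}) and are rounded to four places.

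For (a) take $q=1$, so that $\la=C(\la)=\ln2$ and $A=1$. The tangents at $0.87$ and $1$ give
$$\begin{array}{c|ccc}
s&0.87&2/2.13&1\\ \hline
f(s)&0.8831&0.9268&1\\
\mbox{polygon}&0.8850&0.9390&1
\end{array}$$
So the inequality holds on $[0.87,1]$. Take $K=2^{\nu(n)}$. For $n$ as in (a) we have $\La/K=\phi(n)\ln2\in[1/1.13,1]$. Thus every sequence of such $n$ has a subsequence on which (\ref{cond}) holds, and (a) follows from (\ref{claim}).

For (b) take $q=3.2$, so that $\la=0.54367\ldots$, $C(\la)=0.75449\ldots$ and $A=1.3877\ldots$. The tangents at $0$, $1/2$ and $1$ give
$$\begin{array}{c|cccc}
s&0&2/7&4/5&1\\ \hline
f(s)&0.6931&0.7911&1.0853&A\\
\mbox{polygon}&0.6939&0.7930&1.1102&A
\end{array}$$
So the inequality holds on all of $[0,1]$. For every large $n$ there is a power of two $K$ with $A/2\leq\La/K\leq A$. Passing to subsequences again, we get $\limsup c(n)\leq C(\la)/\ln2=1.0885\ldots$.

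\medskip\noindent{\bf Theorem \ref{th1}(c).} Fix $\eps>0$ and a large $n_0$. Write $\La_0=\La(n_0)$, and let $o_0(1)$ denote a quantity which tends to zero as $n_0\to\infty$. We show that
\begin{equation}\label{mono}
\limsup\frac{c(n)}{\phi(n)}\leq\frac{c(n_0)}{\phi(n_0)}+o_0(1)
\end{equation}
as $n\to\infty$ subject to $\phi(n)\geq(1+\eps)\phi(n_0)$.

For each $z\in\{0,1\}^{n-n_0}$ consider the slice $\{x\in\{0,1\}^{n_0}:(x,z)\in F\}$. Translate it modulo 2 by an independent uniform vector, choose a minimum cover by small subcubes according to a fixed rule, and translate back. For a small subcube $S$ of $\{0,1\}^{n_0}$, let $F_S$ be the set of $z$ whose cover uses $S$. Then $F_S$ is distributed as $F_{n-n_0,p_S}$ for some $p_S$ independent of $n$. Also $F=\bigcup_SS\times F_S$, so
$$\ell(n)\leq\sum_S\Ex\,\theta(F_S).$$
By (\ref{star}) and part (b), $\sum_Sp_S=(1+o_0(1))\ell(n_0)=O(2^{n_0}/\La_0)$. All translates of $S$ have the same $p_S$, so $p_S=O(|S|/\La_0)$. Since also $p_S\leq2^{-|S|}$, we have $\max_Sp_S=o_0(1)$. We ignore those $S$ with $p_S=0$.

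Let $K=2^{\nu(n)-\nu(n_0)}$. This is admissible, and $\La/K\geq(1+\eps)\La_0$. Recall that $H(v)\leq v\ln(e/v)$. If $\ln(e/p_S)\leq(1+\eps)\La_0$, then (\ref{one}) applies to $F_S$ with this $K$, and gives
$$\Ex\,\theta(F_S)\leq(1+o_0(1)+o(1))\,p_S2^{n-n_0}/K.$$
For any other $S$ we apply (\ref{one}) with the largest permitted power of two, and get
$$\Ex\,\theta(F_S)\leq(2H(p_S)+o(1))2^{n-n_0}/\La.$$
For these $S$ we have $H(p_S)=O(\La_0e^{-(1+\eps)\La_0})$, so by (\ref{small}) the sum of their $H(p_S)$ is $o_0(1)2^{n_0}$. Adding up, and using $c(n)/\phi(n)=\ell(n)2^{\nu(n)-n}$, we obtain (\ref{mono}).

Every $\phi\in(1,2)$ is a limit point of $\phi(n)$. Let $\psi^-(\phi)$ and $\psi^+(\phi)$ be the lower and upper limits of $c(n)/\phi(n)$ as $n\to\infty$ and $\phi(n)\to\phi$. By (\ref{mono}), $\psi^+(\phi')\leq\psi^-(\phi)$ whenever $\phi<\phi'$. Hence $\psi^-$ is non-increasing, and $\psi^+=\psi^-$ wherever $\psi^-$ is continuous. This proves (c) with $\Phi(\phi)=\phi\,\psi^-(\phi)$.

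\section{Proof of Lemma \ref{lem1}}
Let $r=\lceil\sqrt{\ln n}\rceil$ and $m=\lfloor n/(2r^2)\rfloor$. Fix disjoint sets $J_{\rho,l}$, $1\leq\rho,l\leq r$, of $m$ coordinates each. The other coordinates, at least $n/2$ in number, are {\em spare}. A {\em $\rho$-fibre} is a maximal set of points which agree outside $\bigcup_lJ_{\rho,l}$. There will be at most $r$ rounds, and each box chosen in round $\rho$ will lie in a $\rho$-fibre.

Points of $F$ are {\em marked} as the process runs. Marks stand in for the word ``covered'' in (\ref{weights}), and let us control the probabilities there exactly. Round $\rho$ is specified by a constant $0<\eps<1$ and the following data.
\begin{itemize}
\item A size $K=2^{d-b}3^b\leq\La^{3/2}$, where $b$ is bounded and is zero if $k=2$, and a number $T=2^h$ with $0\leq h\leq d-b$. Note that $d=O(\ln\ln n)$.
\item A {\em delay} function $\tau(x)=\sum_i\alpha_ix_i\bmod M$ and a progression
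$$P=\{s,s+v,\ldots,s+(T-1)v\}\subseteq\{0,\ldots,M-1\},\qquad v\geq1.$$
For $i\in J_{\rho,l}$ we require $\alpha_i=2^{l-1}v$ if $l\leq h$, and $\alpha_i=0$ if $l>h$. The points of $U=\tau^{-1}(P)$ are {\em active}.
\item A number $\delta\in(0,1]$ and, for each active $x$, a number $\sigma_x\in(0,1)$ and a weight $w_x\geq0$. The weight is zero if $x\notin F$, and otherwise is determined by $x$ and by whether $x$ is marked.
\end{itemize}

We define a family $\cB$ of boxes of size $K$. Choose $i_l\in J_{\rho,l}$ for $1\leq l\leq d$, and a point of delay $s$ which is zero in these coordinates. Then let coordinate $i_l$ range over $\{0,1\}$ for $l\leq d-b$, and over $\{0,1,2\}$ for $l>d-b$. A point $x$ of this box has delay $s+v\sum_{l\leq h}2^{l-1}x_{i_l}$. Therefore
\begin{equation}\label{equi}
\mbox{each $B\in\cB$ has exactly $K/T$ points of each delay in $P$.}
\end{equation}
A {\em face} of $B$ is obtained by fixing some, possibly none, of its $d$ free coordinates. Put $w(S)=\prod_{x\in S}w_x$, and call $B$ {\em good} if $w(S)\leq e^{(1-\eps/2)\La}$ for all its faces $S$. Let $X_B=w(B)$ if $B$ is good and $X_B=0$ otherwise. Finally let $D=(m/k)^dK/T$.

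\medskip\noindent{\bf Procedure} ROUND
\begin{itemize}
\item[A:] Choose each $B\in\cB$ independently with probability $1-e^{-\delta X_B/D}$. Say that $x$ is {\em hit} if it lies in a box chosen in this round, and let $\pi_x$ be the probability of this given the past.
\item[B:] For each unmarked active $x\in F$, using an independent coin:

if $\pi_x\geq\sigma_x$, mark $x$ with probability $\sigma_x/\pi_x$ if it is hit;

if $\pi_x<\sigma_x$, mark $x$ if it is hit, and otherwise mark it with probability $(\sigma_x-\pi_x)/(1-\pi_x)$.
\end{itemize}

Step B is a form of the equalising step in \cite{FR}. Given the past, it marks $x$ with probability exactly $\sigma_x$. We say that $x$ is {\em missed} if it is marked without being hit, which has conditional probability at most $|\sigma_x-\pi_x|$. Every chosen box has positive weight and so lies in $F$.

The state of $x$ before round $\rho$ depends only on the random choices made within the set of points that agree with $x$ outside $\bigcup_{\rho'<\rho}\bigcup_lJ_{\rho',l}$. For distinct points of a $\rho$-fibre these sets are disjoint. Hence
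\begin{equation}\label{indep}
\mbox{the weights in any one $\rho$-fibre are independent in round $\rho$.}
\end{equation}

\begin{lemma}\label{lem2}
Suppose that each $w_x$ has mean 1 and takes values in $\{0\}\cup[\La^{-2},\La^2]$, and that
\begin{equation}\label{hyp}
\sum_{x\in B}\Ex(w_x\ln w_x)\leq(1-\eps)\La\qquad\mbox{for all }B\in\cB.
\end{equation}
Then the expected number of boxes chosen is at most $\delta(|U|+o(N))/K$, and for large $n$
\begin{equation}\label{hit}
\sum_{x\in U}\Ex\left|\pi_x-(1-e^{-\delta w_x})\right|\leq N\La^{-3}.
\end{equation}
The estimates are uniform, given $k$, $\eps$ and the bound on $b$.
\end{lemma}

\begin{proof}
Call $x$ {\em typical} if each symbol occurs $(1\pm n^{-1/3})m/k$ times among its coordinates in each of $J_{\rho,1},\ldots,J_{\rho,d}$. By the Chernoff bound, all but $Ne^{-n^{1/4}}$ points are typical.

Let $\cB_x$ be the set of boxes of $\cB$ containing $x\in U$. Write $\tau(x)=s+v\sum_{l\leq h}2^{l-1}\beta_l$ with $\beta_l\in\{0,1\}$. A member of $\cB_x$ is specified by choosing each $i_l\in J_{\rho,l}$ separately. The conditions are that $x_{i_l}=\beta_l$ for $l\leq h$, and that $x_{i_l}$ lies in the prescribed range for $l>h$. So $|\cB_x|=(1\pm n^{-1/4})D$ for typical $x$, and $|\cB_x|\leq k^dD$ for all $x$. By (\ref{indep}), $\Ex X_B\leq1$. The expected number of boxes chosen is therefore at most
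$$\frac{\delta|\cB|}D=\frac\delta{KD}\sum_{x\in U}|\cB_x|\leq\frac{\delta(|U|+o(N))}K.$$

Next fix $B\in\cB$ and consider the probability measure with density $w(B)$. Under it the variables $\ln w_x$, $x\in B$, are independent and bounded in absolute value by $2\ln\La$. Their means are $\Ex(w_x\ln w_x)$, which are non-negative by Jensen's inequality. By (\ref{hyp}), $\ln w(S)$ has mean at most $(1-\eps)\La$ for every face $S$. There are at most $4^d\leq\La^3$ faces, so Hoeffding's inequality gives
\begin{equation}\label{trunc}
\Ex(w(B)-X_B)\leq\La^3\exp\left\{-\frac{\eps^2\La^2}{32K(\ln\La)^2}\right\}\leq\La^{-11}.
\end{equation}

Now fix a typical $x\in U$ and let $Z$ be the average of $X_B$ over $B\in\cB_x$. By (\ref{trunc}),
\begin{equation}\label{first}
\Ex(Zw_x)\geq\Ex w_x^2-\La^{-9}.
\end{equation}
Suppose that $B,B'\in\cB_x$ have exactly $j$ free coordinates in common. The proportion of such pairs is at most $(2kd/m)^j=n^{-(1-o(1))j}$. If $j=0$, then $B\cap B'=\{x\}$ and $\Ex(X_BX_{B'})\leq\Ex w_x^2$. If $j\geq1$, then $S=B\cap B'$ is a face of size $O(2^j)$. Both boxes lie in the fibre of $x$, so we may integrate out the weights off $S$. This gives
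\begin{align*}
\Ex(X_BX_{B'})&\leq\Ex\left(w(S)^2\,1_{\{w(S)\leq e^{(1-\eps/2)\La}\}}\right)\\
&\leq\min\left\{e^{(1-\eps/2)\La},\La^{2|S|}\right\}\ \leq\ n^{(1-\eps/4)j}.
\end{align*}
For the last inequality, use the first term of the minimum when $j\geq(1-\eps/4)\log_2\log_2n$. For smaller $j$ we have $|S|=O((\ln n)^{1-\eps/4})$, and the second term is $n^{o(1)}$. Summing over $j$,
$$\Ex Z^2\leq\Ex w_x^2+n^{-\eps/5}.$$
With (\ref{first}) this gives $\Ex(Z-w_x)^2\leq\La^{-8}$. Now $\pi_x=1-\exp\{-\delta Z|\cB_x|/D\}$ and $\Ex Z\leq1$. So $x$ contributes at most $\La^{-4}+n^{-1/4}$ to (\ref{hit}). Each point which is not typical contributes at most 1.
\end{proof}

Our first use of Lemma \ref{lem2} is a crude bound, which will dispose of the points left over by the main process. Its schedule, in which the density falls by a factor $e$ in each round while the boxes shrink, is that of \cite{FR}.

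\begin{lemma}\label{lem3}
Uniformly for $0<p\leq1$,
$$\Ex\,\theta(F_{n,p})=O\left(\frac{p\ln(e/p)N}\La+\frac N{\La^2}\right).$$
\end{lemma}

\begin{proof}
Let $p_\rho=pe^{1-\rho}$, and run ROUND for each $\rho\geq1$ with $p_\rho\geq\La^{-2}$. There are at most $1+2\ln\La\leq r$ such rounds. Take $M=T=1$ and all $\alpha_i=0$, so that every point is active. Take $\sigma_x=1-e^{-1}$, so that before round $\rho$ each point is an unmarked point of $F$ with probability $p_\rho$. Give such points weight $1/p_\rho$, and all others weight 0. Let $\delta=p_\rho$, and let $K$ be the power of two with
$$\La/4<K\ln(e/p_\rho)\leq\La/2.$$
Then Lemma \ref{lem2} applies with $\eps=1/2$. The expected number of boxes chosen is at most
$$\sum_\rho5p_\rho\ln(e/p_\rho)N/\La=O(p\ln(e/p)N/\La).$$
For unmarked $x\in F$ we have $\sigma_x=1-e^{-\delta w_x}$. So by (\ref{hit}) the expected number of points missed is at most $(1+2\ln\La)N\La^{-3}$. The expected number of points of $F$ never marked is at most $N\La^{-2}$. Cover the points of both kinds singly.
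\end{proof}

We turn to the main process. Fix a small $\eta>0$, then a large $T=2^h$, and then an integer $M\geq(T+1)^2/\eta$. None of these depends on $n$.

Let $\delta_i=(1-\eta)|I_i|/T$. Let $t_1$ be the left end of $I_1$ and put $j_0=\lfloor Tt_1/|I_2|\rfloor$. Divide $[0,(1-\eta)\la]$ into consecutive intervals, called {\em steps}, as follows. First come $j_0$ steps of length $\delta_2$, then $T$ steps of length $\delta_1$, and then $T-j_0$ steps of length $\delta_2$. The middle $T$ steps form {\em class} 1 and the other $T$ form class 2. (If $|I_2|=0$, put $j_0=0$ and omit class 2.)

As $T\to\infty$, the average of $\gamma$ over the left ends of the steps of class $i$ tends to the mean of $\gamma$ on $(1-\eta)I_i$. Since $\gamma$ is strictly increasing, this is less than its mean on $I_i$. So by (\ref{budget}) there is $\eps>0$ such that, for large $T$ and $n$,
\begin{equation}\label{slack}
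\frac{K_i}T\sum_{[t,t+\delta_i]\mbox{\scriptsize\ in class }i}\gamma(t)\leq(1-\eps)\La.
\end{equation}

For $1\leq j\leq T$, give the $j$th step of class 1 the {\em date} $(T+1)j_0+j$, and the $j$th step of class 2 the date $(T+1)j$. Dates increase strictly from left to right and are less than $(T+1)^2$. The dates in class $i$ form an arithmetic progression with difference $v_i$, where $v_1=1$ and $v_2=T+1$.

The process lasts $M+(T+1)^2$ days, and on each day there is one round for each class. Number the rounds in order. For a round $\rho$ of class $i$, give the coordinates in $J_{\rho,l}$, $l\leq h$, the coefficient $2^{l-1}v_i$. Give all other coordinates the coefficient 0. This defines one delay function $\tau$ for all the rounds. At least $m$ coefficients equal 1, so each delay is taken by $(1+o(1))N/M$ points.

{\em A point $x$ takes the step of date $\xi$ on day $\tau(x)+\xi$, in the round for that step's class.} If the step is $[t,t+\delta_i]$, then $x$ has the weight (\ref{weights}), with ``marked'' in place of ``covered'', and
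$$\sigma_x=1-u(t+\delta_i)/u(t).$$
For a round of class $i$, subtract each date of that class from the current day. The results form a progression $P$ with $T$ terms and difference $v_i$, and the points taking a step are those with delay in $P$. If $P\subseteq\{0,\ldots,M-1\}$, we call the round {\em full} and run ROUND with $K=K_i$ and $\delta=\delta_i$. Otherwise we choose no boxes, and each unmarked $x\in F$ taking a step is marked independently with probability $\sigma_x$. This does not affect (\ref{indep}).

Every point takes all the steps in order. By induction, it is an unmarked point of $F$ with probability exactly $u(t)$ when it starts the step at $t$. So $\Ex w_x=1$ and $\Ex(w_x\ln w_x)=\gamma(t)$. The weights take finitely many values, independent of $n$, and (\ref{hyp}) follows from (\ref{equi}) and (\ref{slack}). Thus Lemma \ref{lem2} applies to every full round. The number of rounds is bounded, and each point is active in at most $T$ rounds of each class. The expected number of boxes chosen is therefore at most
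\begin{equation}\label{main}
\sum_i(T\delta_i+o(1))\frac N{K_i}\leq\sum_i\frac{|I_i|}{K_i}N+o(N/\La).
\end{equation}

Let $R$ be the set of points of $F$ which lie in no chosen box. Each of them is of one of three kinds.
\begin{itemize}
\item It is never marked. The expected number of these is $u((1-\eta)\la)N\leq\eta\la N$.
\item It takes a step in a round which is not full. Its delay is then among the first or last $(T+1)^2$ values, so there are at most $(2\eta+o(1))N$ of these.
\item It is missed in a full round. Since $u'=-y$, and $u$ is bounded away from zero on $[0,(1-\eta)\la]$, an unmarked $x\in F$ has
$$\sigma_x=\delta_iy(t)/u(t)+O_\eta(T^{-2})=1-e^{-\delta_iw_x}+O_\eta(T^{-2}).$$
By (\ref{hit}), the expected number of these is $(O_\eta(1/T)+o(1))N$.
\end{itemize}
So if $T$ is large enough, then $\Ex|R|\leq\eta'N$ for large $n$, where $\eta'=(\la+3)\eta$. We may assume that $\eta'<1$.

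It remains to cover $R$. Write a point as $(x,z)$, where $z$ lists its $n'\geq n/2$ spare coordinates. The process runs independently, and with the same distribution, for each value of $z$. So for fixed $x$ the set $\{z:(x,z)\in R\}$ is distributed as $F_{n',p_x}$ for some $p_x$, and the average of the $p_x$ is at most $\eta'$. Cover each of these sets using Lemma \ref{lem3}. The function $v\ln(e/v)$ is concave and increasing on $[0,1]$, and $\La(n')\approx\La$. Hence
$$\Ex\,\theta(R)=O\left(\frac{\eta'\ln(e/\eta')N}\La+\frac N{\La^2}\right),$$
with a constant depending only on $k$. Adding this to (\ref{main}), and letting first $n\to\infty$ and then $\eta\to0$, proves Lemma \ref{lem1}.\hfill$\Box$

\end{document}
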